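# A short proof of Bridson's fixed point theorem for mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bridson proved that the mapping class group of a closed oriented surface of genus $g$ fixes a point whenever it acts by semisimple isometries on a complete CAT(0) space of dimension less than $g$. We give a short proof from textbook facts, in which an Euler characteristic count replaces the case analysis of the original. In a separate final section we show that the semisimplicity hypothesis can be dropped.

## 1. Introduction

Let $\Sigma$ be a closed connected oriented surface of genus $g\ge 1$, and let $G=\mathrm{Mod}(\Sigma)$. Throughout, $X$ is a non-empty complete CAT(0) space, and $\dim X$ is the supremum of the covering dimensions of its compact subsets. This is at most the covering dimension of $X$, so the theorems below also hold with covering dimension, which is the notion Bridson uses.

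**Theorem A** (Bridson [B2, Theorem A]). *If $G$ acts on $X$ by semisimple isometries and $\dim X<g$, then $G$ fixes a point.*

### Previous work

Culler and Vogtmann [CV] proved the case of trees. Farb [F] developed the use of Helly's theorem to find fixed points in higher dimensions. Theorem A was announced in [B1] and proved in [B2].

The only proof I know of is Bridson's. His 2025 account [B3] proves the general Helly-type criteria, and refers back to [B2] for "a lengthy analysis of the subsurfaces supporting subsets" of the Lickorish generators. That analysis uses nine families of sets of curves, six lemmas on the subsurfaces containing them, a case-by-case proposition, three packing constructions and a numerical lemma.

### What is new

We keep Bridson's strategy: take a minimal set of generators with no common fixed point, and find too many commuting conjugates of it. The simplifications are as follows.

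1. **The subsurfaces need not be identified.** This is the main point. Lemma 3 shows that *every* non-separating subsurface of negative Euler characteristic has disjoint translates whose Euler characteristics add up to at most $-g$. So we only need the Euler characteristic of a subsurface supporting our generators, which we get by counting crossings. This replaces all of [B2, §4].
2. **The dimension bound is proved directly.** Lemma 2 uses two maps between $X$ and a product of simplices, in place of nerves, joins and a Helly theorem imported from another paper.
3. **Less input is needed.** We do not use separating twists, the abelianisations of centralisers, a separate argument for pairs of twists, or the theorem of [CV].

The proof of Theorem A is Section 3. It uses only the standard facts in Section 2, and no result of [B1, B2, B3].

The same proof applies to approximate fixed points. This gives a stronger statement, which I have not found in the literature.

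**Theorem B.** *If $G$ acts on $X$ by arbitrary isometries and $\dim X<g$, then $G$ fixes a point.*

Bridson obtained this conclusion when there are no neutral parabolics, and when the twist about a curve cutting off one handle has a fixed point [B2, §5]. Theorem B is proved in Section 4 and is not needed for Theorem A.

## 2. Standard facts

For a set $S$ of elements of a group acting isometrically on $X$, let $\mathrm{Fix}(S)$ be the set of their common fixed points. It is closed and convex. An isometry is *semisimple* if its displacement function attains a minimum, and *hyperbolic* if that minimum is positive. Two sets *commute* if each element of one commutes with each element of the other.

Subsurfaces are compact and connected. A subsurface is *non-separating* if its complement is non-empty and connected. The Dehn twist about a curve $c$ is denoted $T_c$, and $\psi T_c\psi^{-1}=T_{\psi(c)}$ for $\psi\in G$.

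**(F1) Projection** [BH, II.2.4]. The nearest-point projection onto a non-empty closed convex subset of $X$ is well defined and does not increase distances.

**(F2) Axes** [BH, II.6.8]. The union of the axes of a hyperbolic isometry $t$ is a convex set $W\times\mathbb R$, in which the axes are the lines $\{w\}\times\mathbb R$. An isometry commuting with $t$ preserves this product and translates the factor $\mathbb R$. This gives a homomorphism from the centraliser $Z(t)$ to $\mathbb R$ that is non-zero on $t$.

**(F3) Dimension** [HW, Theorem VI 4]. If $K$ is a compact metric space of dimension at most $n$, then every continuous map from a closed subset of $K$ to the $n$-sphere extends over $K$.

**(F4) Change of coordinates** [FM, §1.3]. Two homeomorphic non-separating subsurfaces of $\Sigma$ differ by an orientation-preserving homeomorphism of $\Sigma$. So do two ordered pairs of disjoint simple closed curves, if each pair has connected complement. Both statements follow from the classification of surfaces, applied to the complements.

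**(F5) Humphries generators** [FM, §4.4]. For $g\ge2$, the group $G$ is generated by the twists about non-separating curves $c_0,\dots,c_{2g}$ with the following intersection pattern. Adjacent curves cross once, and all other pairs are disjoint.

$$
\begin{array}{ccccccccccccc}
c_1&-&c_2&-&c_3&-&c_4&-&c_5&-&\cdots&-&c_{2g}\\
&&&&&&|&&&&&&\\
&&&&&&c_0&&&&&&
\end{array}
$$

The curve $c_0$ is isotopic to a boundary circle of a regular neighbourhood of $c_1\cup c_2\cup c_3$. The classes $[c_1],\dots,[c_{2g}]$ form a basis of $H_1(\Sigma;\mathbb Z/2)$, and $[c_0]=[c_1]+[c_3]$. We write $\mathcal H=\{T_{c_0},\dots,T_{c_{2g}}\}$.

**(F6) Relations** [FM, §5.1]. A four-holed sphere with boundary circles $a,u_1,u_2,u_3$ contains curves $u_4,u_5,u_6$, each cutting it into two pairs of pants, that satisfy the lantern relation
$$T_aT_{u_1}T_{u_2}T_{u_3}=T_{u_4}T_{u_5}T_{u_6}.$$
For $g=2$, the abelianisation of $G$ is $\mathbb Z/10$.

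## 3. Proof of Theorem A

Let $G$ act on $X$ by isometries.

### 3.1. Commuting conjugates force dimension

The next two statements are due to Bridson. The second is a form of his Conjugate Bootstrap, and we prove it in the style of the classical Knaster–Kuratowski–Mazurkiewicz argument.

**Lemma 1.** *If $S,S'\subset G$ commute, and $\mathrm{Fix}(S)$ and $\mathrm{Fix}(S')$ are non-empty, then $\mathrm{Fix}(S\cup S')$ is non-empty.*

*Proof.* Each $s\in S$ preserves $\mathrm{Fix}(S')$, so it commutes with the projection $\pi$ onto that set. By (F1), $d(\pi x,s\pi x)\le d(x,sx)$. Hence $\pi$ maps $\mathrm{Fix}(S)$ into $\mathrm{Fix}(S)\cap\mathrm{Fix}(S')$. ∎

**Lemma 2.** *Let $S\subset G$ be minimal, under inclusion, with $\mathrm{Fix}(S)=\emptyset$, and suppose $|S|=k+1\ge2$. If $S$ has $q\ge 1$ pairwise commuting conjugates, then $\dim X\ge qk$.*

*Proof.* Let $A_{i0},\dots,A_{ik}$ be the fixed sets of the elements of the $i$-th conjugate. Consider the product of $q$ simplices
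$$P=\Big\{(p_{ij})_{1\le i\le q,\ 0\le j\le k}\ :\ p_{ij}\ge0,\ \ \sum_j p_{ij}=1\text{ for each }i\Big\}.$$
It is a convex polytope of dimension $qk$.

For a non-empty face $\sigma$ of $P$, let $A_\sigma$ be the intersection of those $A_{ij}$ for which $p_{ij}$ vanishes on $\sigma$, with $A_P=X$. For each $i$ at least one $j$ is omitted, so $A_\sigma\neq\emptyset$ by minimality and Lemma 1. Each $A_\sigma$ is convex, hence contractible, and $A_\tau\subset A_\sigma$ when $\tau\subset\sigma$. Extending over the faces in order of dimension, we obtain a continuous map $f:P\to X$ with $f(\sigma)\subset A_\sigma$ for every $\sigma$.

On the compact set $K=f(P)$, define $r:K\to P$ by
$$r(x)_{ij}=\frac{d(x,A_{ij})}{d(x,A_{i0})+\dots+d(x,A_{ik})}.$$
The denominator is positive because the closed sets $A_{i0},\dots,A_{ik}$ have no common point. If $p_{ij}=0$, then $r(f(p))_{ij}=0$. So $r\circ f$ maps each face into itself, and its restriction $\partial P\to\partial P$ is homotopic to the identity along straight lines.

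Suppose $\dim K\le qk-1$. By (F3), the map $r:r^{-1}(\partial P)\to\partial P$ extends to a map $r':K\to\partial P$. Then $r'\circ f:P\to\partial P$ extends a map homotopic to the identity of $\partial P$. This is impossible, since a sphere is not contractible. ∎

### 3.2. Packing subsurfaces

**Lemma 3.** *Let $N\subset\Sigma$ be a non-separating subsurface with $\chi(N)=-e<0$. Then for some $q$ with $qe\ge g$, there are $q$ pairwise disjoint images of $N$ under orientation-preserving homeomorphisms of $\Sigma$.*

*Proof.* If $e\ge g$, take $q=1$. So assume $e<g$. By (F4), it suffices to build a closed oriented surface of genus $g$ containing $q$ disjoint copies of $N$, each non-separating. Let $b$ be the number of boundary circles of $N$.

Suppose $b=1$. Then $N$ has genus $h\geq 1$, where $e=2h-1$. Put $q=\lfloor g/h\rfloor\ge1$. In a closed surface of genus $g-qh$, replace $q$ disjoint discs by copies of $N$. The result has genus $g$, and
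$$qe=qh+q(h-1)\ge qh+h-1\ge g.$$

Suppose $b\ge2$. Put $m=\lfloor (g-1)/e\rfloor\ge1$ and $q=2m$. Arrange $q$ copies of $N$ in a ring. Join consecutive copies alternately by $1$ tube and by $b-1$ tubes, using each boundary circle once and respecting orientations. Removing any one copy merely breaks the ring open, so each copy is non-separating. The closed surface obtained has Euler characteristic $-2me$, so its genus is $me+1\le g$. Add handles to one tube to make the genus $g$. Finally,
$$qe=2me\ge(m+1)e\ge g.\qquad∎$$

The case $b=1$, and ring constructions for $b=2$ and $b=3$, appear in [B2, §4]. The alternating ring makes the count independent of the topological type of $N$ when $b\ge 2$.

### 3.3. From one twist to all of them

**Proposition 4.** *Let $g\ge2$ and $\dim X<g$. If $\mathrm{Fix}(t)\ne\emptyset$ for every $t\in\mathcal H$, then $\mathrm{Fix}(\mathcal H)\ne\emptyset$.*

*Proof.* Suppose not, and choose a minimal $S\subset\mathcal H$ with $\mathrm{Fix}(S)=\emptyset$. Then $|S|=k+1\ge2$. Let $C$ be the corresponding set of curves. Their union is connected: otherwise $S$ would be a union of two commuting proper subsets, contrary to Lemma 1.

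If $C$ contains all of $c_0,c_1,c_3$, then by connectedness it contains $c_2$; in this case delete $c_0$ from $C$, leaving $S$ unchanged. In either case, $C$ now consists of $e+1$ curves with $1\le e\le k$. Their union is connected, and their classes in $H_1(\Sigma;\mathbb Z/2)$ are independent. Let $N$ be a regular neighbourhood of this union. It has three properties.

* *Every element of $S$ has a representative supported in $N$.* Indeed, if $c_0$ was deleted, it is isotopic into $N$ by (F5).
* *$\chi(N)=-e$.* The curves meet in the pattern of a tree, so their union is a 4-valent graph with $e$ vertices and $2e$ edges.
* *$N$ is non-separating.* The space $H_1(N;\mathbb Z/2)$ has dimension $e+1$, so by independence it injects into $H_1(\Sigma;\mathbb Z/2)$. If the complement of $N$ were disconnected, the boundary of one component would be a proper non-empty union of boundary circles of $N$, and would give a non-zero element of the kernel.

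Lemma 3 gives disjoint subsurfaces $\psi_1(N),\dots,\psi_q(N)$ with $qe\ge g$. The conjugates $\psi_iS\psi_i^{-1}$ have disjoint supports, so they commute. By Lemma 2,
$$\dim X\ge qk\ge qe\ge g,$$
a contradiction. ∎

### 3.4. A single twist has a fixed point

That twists have fixed points in semisimple actions for $g\ge3$ was shown in [B1]. For non-separating twists it follows from Harer's lantern argument (see [FM, §5.1]), carried out inside the centraliser.

**Lemma 5.** *If $g\ge3$ and $a$ is a non-separating curve, then every homomorphism $\varphi:Z(T_a)\to\mathbb R$ vanishes on $T_a$.*

*Proof.* Write $\Sigma$ as a four-holed sphere glued to a connected surface of genus $g-3$ with four boundary circles. All non-separating twists are conjugate, so we may assume that $a$ is one of these circles. Take $u_1,\dots,u_6$ as in (F6).

Each $a\cup u_i$ has connected complement, because each piece of the four-holed sphere cut along $u_i$ is attached to the outside along a circle other than $a$ and $u_i$. By (F4), there are mapping classes fixing $a$ and taking $u_1$ to each $u_i$. So the six twists $T_{u_i}$ are conjugate in $Z(T_a)$, and $\varphi$ takes the same value $\lambda$ on all of them. The lantern relation gives $\varphi(T_a)+3\lambda=3\lambda$. ∎

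**Proof of Theorem A.** If $g=1$, then $X$ is a point. Let $g\ge2$. The elements of $\mathcal H$ are conjugate and semisimple. By Proposition 4, it suffices to rule out that they are all hyperbolic. For $g\ge3$, this is done by (F2) and Lemma 5.

Suppose that $g=2$ and they are hyperbolic. Since $\dim X\le1$, the factor $W$ in (F2) is a point. So each of these twists has a unique axis, and commuting twists have the same axis. Now $T_{c_1}$ commutes with $T_{c_0},T_{c_3},T_{c_4}$, and $T_{c_2}$ commutes with $T_{c_4}$. Hence all five generators translate one line. This gives a non-zero homomorphism $G\to\mathbb R$, contrary to (F6). ∎

## 4. Removing semisimplicity

For $\varepsilon>0$, put
$$\mathrm{Fix}_\varepsilon(S)=\{x: d(x,sx)\le\varepsilon\text{ for all }s\in S\}.$$
These sets are closed and convex [BH, II.6.2], and $\psi\,\mathrm{Fix}_\varepsilon(S)=\mathrm{Fix}_\varepsilon(\psi S\psi^{-1})$. The proofs of Lemma 1, Lemma 2 and Proposition 4 therefore hold word for word with $\mathrm{Fix}_\varepsilon$ in place of $\mathrm{Fix}$.

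We need one more published fact. Ultralimits are taken along a non-principal ultrafilter on $\mathbb N$.

**(F7)** An ultralimit of pointed complete CAT(0) spaces of dimension at most $n$ is a complete CAT(0) space of dimension at most $n$. See [BH, II.3.10] and [L, Lemma 11.1], or [IK, §2]. The last two use Kleiner's geometric dimension, which equals our $\dim$ by [K, Theorem A].

**Proof of Theorem B.** Suppose first that $g\le2$. Then $X$ contains no embedded circle: such a circle would be null-homotopic in some compact subset, and by (F3) it would also be a retract of that subset. So $X$ is an $\mathbb R$-tree. All isometries of an $\mathbb R$-tree are semisimple [CM, §1], and Theorem A applies.

Now let $g\ge3$, and suppose that $G$ has no fixed point.

*Step 1: pass to an action without approximate fixed points.* This rescaling argument is well known; see [S, Lemma 6.3] and [IK, §3]. The function $\delta(x)=\max_{s\in\mathcal H}d(x,sx)$ is continuous and positive. For each $n$ there is a point $x_n$ such that
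$$\delta(x)\ge\tfrac12\delta(x_n)\quad\text{whenever}\quad d(x,x_n)\le n\,\delta(x_n).$$
Otherwise we could choose $z_0,z_1,\dots$ with $d(z_j,z_{j+1})\le n\delta(z_j)$ and $\delta(z_{j+1})<\frac12\delta(z_j)$. This sequence would be Cauchy, and $\delta$ would vanish at its limit.

Let $Y$ be the ultralimit of the pointed spaces $(X,\,d/\delta(x_n),\,x_n)$. Each generator moves each base point by at most $1$, so $G$ acts on $Y$ by isometries. Every point of $Y$ is moved at least $1/2$ by some generator. Thus $\mathrm{Fix}_{1/4}(\mathcal H)=\emptyset$ in $Y$. By (F7), $\dim Y<g$.

*Step 2: each $t\in\mathcal H$ has approximate fixed points in $Y$.* (This is also proved in [B1], by a different method.) Suppose that $\ell=\inf_{y\in Y}d(y,ty)$ is positive. Fix $y_0\in Y$, and let $y_n$ be its projection to $\mathrm{Fix}_{\ell+1/n}(t)$. As in Lemma 1,
$$d(y_n,sy_n)\le d(y_0,sy_0)\quad\text{for all }s\in Z(t).$$
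So $Z(t)$ acts on the ultralimit of the pointed spaces $(Y,y_n)$. There $t$ moves every point by at least $\ell$ and the base point by exactly $\ell$, so $t$ is hyperbolic. Now (F2) contradicts Lemma 5. Hence $\ell=0$.

By Step 2, $\mathrm{Fix}_{1/4}(t)\neq\emptyset$ in $Y$ for every $t\in\mathcal H$. Proposition 4, applied to $\mathrm{Fix}_{1/4}$, gives $\mathrm{Fix}_{1/4}(\mathcal H)\ne\emptyset$. This contradicts Step 1. ∎
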